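# Existence, uniqueness and multiplicity of stationary probability measures for Variable Length Markov Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cénac, Chauvin, Paccaut and Pouyanne identified the stationary probability measures of a non-null Variable Length Markov Chain (VLMC) with the normalised left-fixed vectors of a countable matrix $Q$. They solved this linear system for shift-stable context trees. We solve it without stability, for every tree that has finitely many $\alpha$-lis, omits a word, or grows subexponentially, and more generally under a sharp entropy condition. We also settle their two conjectures. A tree has a stationary measure for all non-null transition probabilities if and only if it is totally non-stable. Uniqueness can fail for such trees: every metrizable Choquet simplex is the set of stationary measures of a binary VLMC with a single infinite context.

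## 1 Introduction

A VLMC writes a random text letter by letter. The law of the next letter is determined by a portion of the past, the *context*, whose length depends on that past. The model goes back to Rissanen's work on data compression [10]. When contexts have unbounded length, there may be no stationary probability measure, even if every transition has positive probability.

The stationary measures of a VLMC are $g$-measures. For a continuous positive $g$-function they always exist, and Bramson and Kalikow [6] showed that there can be several. The $g$-function of a VLMC is locally constant away from the infinite branches of its context tree, where it may be discontinuous. This situation is studied in [4], [5] and [3]. Ferreira, Gallo and Paccaut [3] give criteria involving the law of the chain, and deduce explicit ones when all transition probabilities are at least $\varepsilon>0$. Existence then holds if there are countably many infinite branches. Existence and uniqueness hold if the exponential growth rate of the tree is less than $-\log(1-(\#\mathscr A-1)\varepsilon)$, where $\mathscr A$ is the alphabet.

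Our starting point is the main theorem of Cénac, Chauvin, Paccaut and Pouyanne [1], published for general finite alphabets in [2]. It requires no uniform lower bound. It attaches to the chain a countable set $\mathscr S$ of words, a nonnegative matrix $Q$ indexed by $\mathscr S$, and *cascade series* with sums $\kappa_a$. The stationary probability measures correspond to the nonnegative solutions of
$$vQ=v,\qquad \sum_{a\in\mathscr S}v_a\kappa_a=1 .$$
The theorem does not say how many solutions there are. In [1] this is decided for *stable* trees, for which $Q$ is stochastic and irreducible, and for trees contained in a stable one. It is also conjectured there that a *totally non-stable* tree always gives exactly one solution.

We use two ideas. First, the averaged laws of the chain can fail to produce a stationary measure only by concentrating on periodic orbits made of infinite branches. Second, the probability that the chain eventually reads its initial word to a given depth, and no further, defines a right-fixed vector of $Q$. This vector replaces stochasticity. With $\gamma(\mathscr T)$ the growth rate of the tree and $H$ the Shannon entropy, the results are as follows.

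**Theorem.** *Let $(\mathscr T,q)$ be a non-null probabilised context tree.*

*(i) A stationary probability measure exists if $\sum_a\kappa_a<\infty$. One exists for every non-null $q$ if and only if $\mathscr T$ is totally non-stable.*

*(ii) Suppose that $\mathscr S$ is finite, or that some word occurs in no internal node, or that $H(q_c)\ge\gamma(\mathscr T)$ for all finite contexts $c$ with at least one strict inequality. Then there is at most one stationary probability measure. It exists if and only if the cascade series converge and $Q$ has a recurrent state whose excursion vector is summable against $\kappa$. It is then given by that vector.*

*(iii) Every nonempty metrizable Choquet simplex is the set of stationary probability measures of a non-null binary VLMC whose only infinite context is $10^\infty$. If the simplex is not a point, one can have $H(q_c)=\gamma(\mathscr T)$ for all $c$.*

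Parts (i) and (ii) contain the existence and uniqueness criteria of [1] for stable and stabilizable trees. They remove the stability assumption altogether when $\mathscr S$ is finite, a case raised among the open problems of [2]. Part (iii) shows that the entropy condition is sharp. It also disproves the uniqueness half of Conjecture 1 of [1], while (i) proves the existence half, and with it Conjecture 2.

Section 2 fixes the notation. Section 3 treats general trees and proves the main theorem (Theorem 1), which includes a criterion for existence and uniqueness valid for every tree. Section 4 deals with totally non-stable trees (Theorems 2 and 3). Section 5 gives examples, and Section 6 says what remains open.

## 2 Definitions

### 2.1 VLMC

The alphabet $\mathscr A$ is finite, with at least two letters. Let $\mathscr R$ be the compact space of right-infinite words $x=x_1x_2\cdots$. The shift $\sigma$ erases the first letter of a word. As in [2], words grow to the left, so the mirror images of [1] are not needed.

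A *context tree* $\mathscr T$ is given by a nonempty, prefix-closed set $\mathscr I$ of finite words, called *internal*. Its set $\mathscr C^f$ of *finite contexts* consists of the words $w\alpha\notin\mathscr I$ with $w\in\mathscr I$ and $\alpha\in\mathscr A$. Its set $\mathscr C^i$ of *infinite contexts*, or infinite branches, consists of the $x\in\mathscr R$ all of whose finite prefixes are internal. As in [1, 2], $\mathscr C^i$ is required to be at most countable. A word $w$ that is infinite or non-internal has exactly one prefix which is a context, denoted by $\operatorname{pref}(w)$.

The tree is *probabilised* by giving a law $q_c$ on $\mathscr A$ for each context $c$. It is *non-null* if all the $q_c(\alpha)$ are positive. The VLMC is the Markov chain $U_{n+1}=X_{n+1}U_n$ on $\mathscr R$ in which $X_{n+1}$ has conditional law $q_{\operatorname{pref}(U_n)}$. Its kernel $P$ acts on measures by
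$$\mu P(\alpha B)=\int_B q_{\operatorname{pref}(x)}(\alpha)\,\mu(dx).$$
Let $\Pi$ be the set of stationary probability measures, with the weak topology. Its elements are $\sigma$-invariant, because $U_0=\sigma U_1$. The norm $\|\cdot\|$ is the total variation norm, equal to the $\ell^1$ norm on finite sets.

Put $H(q_c)=-\sum_\alpha q_c(\alpha)\log q_c(\alpha)$ and
$$\gamma(\mathscr T)=\limsup_{n\to\infty}\frac1n\log\bigl(1+\#(\mathscr I\cap\mathscr A^n)\bigr).$$
A *periodic orbit* means the whole $\sigma$-orbit of a periodic word.

### 2.2 Cascades, lis and $\alpha$-lis

The notions of this subsection come from [1]. Write a nonempty finite word as $w=\beta_1\cdots\beta_p\,\alpha s$, where $s$ is its longest internal strict suffix, or *lis*. The word $\alpha s$ is the *$\alpha$-lis* of $w$, which is recorded as $w=\cdots[\alpha s]$. The *cascade* of $w$ is
$$\operatorname{casc}(w)=\prod_{k=1}^p q_{\operatorname{pref}(\sigma^kw)}(\beta_k).$$
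Let $\mathscr S$ be the set of $\alpha$-lis of finite contexts. For $a\in\mathscr S$, put
$$\kappa_a=\sum_{c\in\mathscr C^f,\ c=\cdots[a]}\operatorname{casc}(c)\in(0,\infty].$$
The *cascade series converge* when every $\kappa_a$ is finite.

### 2.3 The matrix $Q$ and its recurrent states

Write $c=t\cdots$ when $t$ is a prefix of $c$. For $a$ and $\beta t$ in $\mathscr S$, set
$$Q_{a,\beta t}=\sum_{c\in\mathscr C^f,\ c=t\cdots,\ c=\cdots[a]}\operatorname{casc}(\beta c).$$

**Theorem A** ([1, Lemma 2 and Theorem 1]; [2]). *Let $(\mathscr T,q)$ be non-null. Every $\pi\in\Pi$ is non-atomic and charges every cylinder. If $\Pi\ne\emptyset$, the cascade series converge. If they converge, then $\pi\mapsto(\pi(a\mathscr R))_{a\in\mathscr S}$ is a bijection from $\Pi$ onto the set of nonnegative vectors $v$ with $vQ=v$ and $\sum_av_a\kappa_a=1$.*

Following the theory of countable nonnegative matrices [11], define the *excursion vector* of $a\in\mathscr S$ by
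$$v^a_b=\sum_{n\ge1}\ \sum_{a_1,\dots,a_{n-1}\ne a}Q_{a,a_1}Q_{a_1,a_2}\cdots Q_{a_{n-1},b},$$
and put $Z_a=\sum_bv^a_b\kappa_b$. The state $a$ is *recurrent* if $v^a_a=1$. This is the usual notion when $Q$ is stochastic.

## 3 Results for a general context tree

Throughout this section, $(\mathscr T,q)$ is non-null.

### 3.1 Two key lemmas

By [3, Theorem 1], a limit of averaged laws is stationary if it does not charge the discontinuities of the $g$-function. The first lemma describes such limits without that assumption.

**Lemma 1.** *Let $\mu_j$ be probability measures converging weakly to $\mu$, with $\|\mu_jP-\mu_j\|\to0$. Then every atom of $\mu$ lies on a periodic orbit contained in $\mathscr C^i$, and the non-atomic part $\mu'$ of $\mu$ satisfies $\mu'P=\mu'$.*

*Proof.* The shift maps $\mu_jP$ to $\mu_j$, so $\mu$ is $\sigma$-invariant. If $w$ is non-internal, then $\mu_jP(\alpha w\mathscr R)=q_{\operatorname{pref}(w)}(\alpha)\mu_j(w\mathscr R)$. Hence
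$$\mu(\alpha B)=\int_Bq_{\operatorname{pref}(x)}(\alpha)\,\mu(dx)\tag{1}$$
holds for $B=w\mathscr R$, and therefore for every Borel set $B\subset\mathscr R\setminus\mathscr C^i$.

By Poincaré recurrence, an atom of $\mu$ is periodic. Since $\mu(\{\sigma y\})\ge\mu(\{y\})$ for all $y$, the points of its orbit have equal masses. Let $y$ be on this orbit, and let $\alpha y$ be its predecessor there. If $y\notin\mathscr C^i$, then (1) gives $q_{\operatorname{pref}(y)}(\alpha)=1$, contrary to non-nullness. So the orbit lies in $\mathscr C^i$.

Let $B$ be any Borel set and $B'=B\setminus\mathscr C^i$. Neither $B'$ nor $\alpha B'$ contains an atom, and $B\setminus B'$ is countable. So (1) for $\mu$ and $B'$ is the same as (1) for $\mu'$ and $B$. $\square$

Now let $\ell_n=|\operatorname{pref}(U_n)|$ and
$$d^*=\sup_{n\ge0}(\ell_n-n)\in\{1,2,\dots,\infty\}.$$
This is the number of letters of $U_0$ that the chain ever reads. If $U_0=x\in w\mathscr R$, then $d^*\le|w|$ means that all the words $X_n\cdots X_1w$, $n\ge0$, are non-internal. As long as they are, the transition probabilities depend on $x$ only through $w$. Applying this to $w$ and to its longest strict prefix, we see that
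$$h(w)=\mathbf P_x(d^*=|w|)$$
does not depend on $x\in w\mathscr R$.

**Lemma 2.** *(i) If $h(w)>0$, then the $\alpha$-lis $a$ of $w$ belongs to $\mathscr S$, and $h(a)>0$.*

*(ii) If the cascade series converge, then $h(a)\le\kappa_a$ and $h(a)=\sum_{b\in\mathscr S}Q_{a,b}h(b)$ for every $a\in\mathscr S$.*

*Proof.* (i) Write $w=ua$ and start in $a\mathscr R$. With probability $\operatorname{casc}(w)$ the chain first writes $u$, and it reads nothing beyond $a$ while doing so. Thus $h(a)\ge\operatorname{casc}(w)h(w)>0$. On the event $\{d^*=|a|\}$, some word $X_n\cdots X_1a$ is a context whose suffixes of length at least $|a|$ are all non-internal. Since $\sigma a$ is internal, this context has $\alpha$-lis $a$.

(ii) Start from $x\in a\mathscr R$. Let $\Omega_n$ be the event that $X_n\cdots X_1a$ is a context with $\alpha$-lis $a$. Equivalently, $\ell_m-m\le|a|$ for all $m\le n$, with equality at $m=n$. We have $\sum_n\mathbf P_x(\Omega_n)=\kappa_a$ and $\{d^*=|a|\}\subset\bigcup_n\Omega_n$, so $h(a)\le\kappa_a$.

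By the Borel–Cantelli lemma, almost surely only finitely many $\Omega_n$ occur. Up to a null set, $\{d^*=|a|\}$ is therefore the disjoint union of the events
$$\Omega_n\cap\{\ell_m-m<|a|\text{ for all }m>n\}.$$
Condition on $X_n\cdots X_1a=c$ and $X_{n+1}=\beta$. The second event then says that the chain restarted at time $n+1$ reads fewer than $|\beta c|$ letters of its initial word. The Markov property gives
$$h(a)=\sum_{c\in\mathscr C^f,\ c=\cdots[a]}\ \sum_{\beta\in\mathscr A}\operatorname{casc}(\beta c)\sum_{t\text{ strict prefix of }c}h(\beta t).$$
The strict prefixes of $c$ are exactly its internal prefixes. For such a $t$, the word $\beta t$ is its own $\alpha$-lis, so $h(\beta t)=0$ unless $\beta t\in\mathscr S$, by (i). The right-hand side is thus $\sum_bQ_{a,b}h(b)$. $\square$

For a stable tree, that is, when $\sigma(\mathscr T)\subset\mathscr T$, one has $h=1$ on $\mathscr S$. Lemma 2 then reduces to the stochasticity of $Q$ proved in [1].

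### 3.2 Main theorem

For $c\in\mathscr C^f$, put
$$\lambda(c)=\lim_{n\to\infty}\frac1n\sup_{x\in\mathscr R}\sum_{i<n}P^i(x,c\mathscr R),\qquad\Lambda=\sum_{c\in\mathscr C^f}\lambda(c).$$
The limit exists by subadditivity.

**Theorem 1.** *Let $(\mathscr T,q)$ be a non-null probabilised context tree.*

*(i) The set $\Pi$ is empty, is a singleton, or has several elements according as $\Lambda=0$, $\Lambda=1$, or $\Lambda>1$. No other value occurs.*

*(ii) If $\mathscr C^i$ contains no periodic orbit, or if $\sum_{a\in\mathscr S}\kappa_a<\infty$, then $\Pi\ne\emptyset$.*

*(iii) Assume one of the following:*

- *(U1) $\mathscr S$ is finite;*
- *(U2) some finite word is a factor of no internal word;*
- *(U3) $H(q_c)\ge\gamma(\mathscr T)$ for all $c\in\mathscr C^f$, with strict inequality for at least one $c$.*

*Then $\Pi$ has at most one element. It is nonempty if and only if the cascade series converge and $Q$ has a recurrent state $a$ with $Z_a<\infty$. The stationary measure is then determined by*
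$$\pi(b\mathscr R)=v^a_b/Z_a,\qquad b\in\mathscr S.\tag{2}$$

*Proof of (i).* Clearly $\lambda(c)\ge\pi(c\mathscr R)$ for every $\pi\in\Pi$. Conversely, choose starting points $x^{(n)}$ such that the measures $\mu_n=\frac1n\sum_{i<n}P^i(x^{(n)},\cdot)$ satisfy $\mu_n(c\mathscr R)\to\lambda(c)$. Since $\|\mu_nP-\mu_n\|\le2/n$, Lemma 1 applies to any limit point $\mu$. No atom of $\mu$ lies in $c\mathscr R$, so $\mu'(c\mathscr R)=\lambda(c)$. If $\lambda(c)>0$, normalising $\mu'$ gives $\pi\in\Pi$ with $\pi(c\mathscr R)\ge\lambda(c)$.

Thus $\lambda(c)=0$ when $\Pi$ is empty, and $\lambda(c)=\max_{\pi\in\Pi}\pi(c\mathscr R)$ otherwise. For $\pi\in\Pi$, the numbers $\pi(c\mathscr R)$ sum to $1$. They determine $\pi$, by Theorem A and the identity $\pi(\alpha s\mathscr R)=\sum_{c=s\cdots}q_c(\alpha)\pi(c\mathscr R)$ for $s\in\mathscr I$. The assertion follows.

*Proof of (ii).* If $\mathscr C^i$ contains no periodic orbit, Lemma 1 shows that every limit point of averaged laws is stationary.

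Suppose now that $\sum_a\kappa_a<\infty$ and that $y$ lies on a periodic orbit contained in $\mathscr C^i$. Stationary measures of non-null chains are non-atomic. So we may replace $q_c$ by the uniform law for every $c\in\mathscr C^i$, without changing $\Pi$ or the cascades. We claim that, for every $n\ge0$ and every nonempty finite word $w$,
$$P^n(y,w\mathscr R)\le\operatorname{casc}(w).\tag{3}$$
If $\sigma w$ is internal, the right-hand side is $1$. Otherwise write $w=\beta w'$ with $w'$ non-internal. Then $w$ is not a prefix of $y$, because $\sigma y\in\mathscr C^i$. This gives (3) for $n=0$. By induction,
$$P^{n+1}(y,w\mathscr R)=q_{\operatorname{pref}(w')}(\beta)P^n(y,w'\mathscr R)\le q_{\operatorname{pref}(w')}(\beta)\operatorname{casc}(w')=\operatorname{casc}(w).$$

Let $\mu_j\to\mu$ be a convergent subsequence of the averages $\frac1n\sum_{i<n}P^i(y,\cdot)$, and suppose that $\Pi=\emptyset$. By (i), $\mu_j(c\mathscr R)\to0$ for every finite context $c$. Since $\sum_c\operatorname{casc}(c)=\sum_a\kappa_a$ is finite, (3) and dominated convergence give $\mu_j(\mathscr R\setminus\mathscr C^i)\to0$.

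The transitions from $\mathscr C^i$ are uniform. Hence $\mu_jP(\alpha w\mathscr R)=\mu_j(w\mathscr R)/\#\mathscr A+o(1)$ for all $\alpha$ and $w$. So $\mu$ is the uniform product measure, which contradicts $\mu(c\mathscr R)=0$.

*Proof of (iii).*

1) *A recurrent state solves the system.* Assume that the cascade series converge and that $a$ is recurrent. By definition,
$$v^a_b=Q_{a,b}+\sum_{b'\ne a}v^a_{b'}Q_{b',b},$$
so $v^aQ=v^a$. If $Z_a<\infty$, Theorem A provides $\pi\in\Pi$ satisfying (2).

Conversely, let $\pi\in\Pi$ and $v_b=\pi(b\mathscr R)>0$. Iterating the identity $v_b=v_aQ_{a,b}+\sum_{b'\ne a}v_{b'}Q_{b',b}$ gives $v\ge v_av^a$. In particular $Z_a<\infty$. The vector $v-v_av^a$ is nonnegative, left-fixed, summable against $\kappa$, and zero at $a$. If it were nonzero, Theorem A would turn it into a stationary measure that does not charge $a\mathscr R$, which is impossible. Hence $v=v_av^a$, and (2) holds.

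It remains to find a recurrent state when some $\pi\in\Pi$ exists. The cascade series then converge, and we keep the notation $v_b=\pi(b\mathscr R)$.

2) *The case (U1).* The matrix $\widetilde Q_{b,a}=v_aQ_{a,b}/v_b$ is finite and stochastic, so it has a recurrent state. The $Q$-weight of a loop equals the $\widetilde Q$-weight of the reversed loop. That state is therefore recurrent for $Q$.

3) *It suffices that $\mathbf P_x(d^*<\infty)>0$ for some $x$.* In that case the set $\mathscr S^+=\{a\in\mathscr S:h(a)>0\}$ is nonempty, by Lemma 2(i). By Lemma 2(ii), the matrix
$$\widehat Q_{a,b}=Q_{a,b}\,h(b)/h(a)$$
is stochastic on $\mathscr S^+$, and $Q_{a,b}=0$ whenever $a\notin\mathscr S^+$ and $b\in\mathscr S^+$. Consequently $(v_ah(a))_{a\in\mathscr S^+}$ is a positive invariant measure for $\widehat Q$. Its mass is at most $\sum_av_a\kappa_a=1$, so every state of $\mathscr S^+$ is recurrent for $\widehat Q$. A loop of positive $Q$-weight through such a state stays in $\mathscr S^+$, and has the same weight for both matrices. So these states are recurrent for $Q$.

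4) *The case (U2).* If $u$ is a factor of no internal word, then $d^*\le|u|$ whenever $U_0\in u\mathscr R$.

5) *The case (U3).* Since $\pi$ charges every finite context,
$$\operatorname{Ent}(\pi):=\sum_{c\in\mathscr C^f}\pi(c\mathscr R)H(q_c)>\gamma(\mathscr T).$$
Choose $\theta$ strictly between these two numbers, and put $\Sigma_n=-\sum_{i=1}^n\log q_{\operatorname{pref}(U_{i-1})}(X_i)$. Given $U_0=x$, each path of length $n$ has probability $e^{-\Sigma_n}$. Therefore
$$\mathbf P_x\bigl(X_n\cdots X_1\in\mathscr I,\ \Sigma_n\ge\theta n\bigr)\le\#(\mathscr I\cap\mathscr A^n)\,e^{-\theta n},\tag{4}$$
and the right-hand side is summable.

By Birkhoff's theorem, $\Sigma_n/n$ converges $\mathbf P_\pi$-almost surely to a variable with mean $\operatorname{Ent}(\pi)$. The limit exceeds $\theta$ with positive probability. On that event, (4) and the Borel–Cantelli lemma show that almost surely $\ell_n\le n$ for all large $n$. Every $\ell_n$ is almost surely finite, because $\pi(\mathscr C^i)=0$. Hence $\mathbf P_\pi(d^*<\infty)>0$, and 3) applies. $\square$

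### 3.3 Two particular cases

The first corollary is Theorem 3 of [1] without its stability assumption.

**Corollary 1.** *Suppose that $\mathscr S$ is finite. If the cascade series converge, there is exactly one stationary probability measure. Otherwise there is none.*

*Proof.* Combine Theorem A with parts (ii) and (iii) of Theorem 1. $\square$

**Corollary 2.** *Suppose that $\gamma(\mathscr T)=0$ or that $\mathscr T$ satisfies (U2). Then every non-null $q$ gives at most one stationary probability measure, and exactly one if $\mathscr C^i$ contains no periodic orbit.*

*Proof.* Non-nullness gives $H(q_c)>0$, so (U3) holds when $\gamma(\mathscr T)=0$. Apply Theorem 1. $\square$

A tree is *stabilizable* [1] if $\bigcup_n\sigma^n(\mathscr T)$ has at most countably many infinite branches. When (U2) fails, this union is the complete tree. So every stabilizable tree, and in particular every stable one, satisfies (U2).

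**Remark 1.** The estimate (4) also improves the growth criterion of [3] in the setting of that paper, where $\mathscr C^i$ may be uncountable. Theorem 3 of [3] gives a unique stationary measure, which is weak Bernoulli, for a non-null chain under two conditions:

- $\sup_x\mathbf P_x(X_n\cdots X_1\in\mathscr I)\to0$;
- from every $x$, almost surely only finitely many of the words $X_n\cdots X_1$ are internal.

The process $\Sigma_n-\sum_{i<n}H(q_{\operatorname{pref}(U_i)})$ is a martingale whose increments have uniformly bounded variance. Suppose that $\inf_cH(q_c)>\theta>\gamma(\mathscr T)$, the infimum being over all contexts. Then both conditions follow from (4), Chebyshev's inequality and the strong law for martingales. For two letters and $q_c(\alpha)\ge0.1$, this raises the admissible growth rate from about $0.105$ to about $0.325$. Theorem 3 below shows that the new bound is optimal.

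## 4 Totally non-stable context trees

### 4.1 Definition, existence

Following [1], a tree is *totally non-stable* if $\mathscr C^i$ has no nonempty subset $B$ with $\sigma(B)\subset B$.

**Theorem 2.** *For a context tree $\mathscr T$, the following are equivalent.*

1. *$\mathscr T$ is totally non-stable.*
2. *$\mathscr C^i$ contains no periodic orbit.*
3. *For every non-null $q$, there is a stationary probability measure.*

*When they hold, $\Pi$ is a nonempty metrizable Choquet simplex for every non-null $q$.*

*Proof.* Clearly 1 implies 2. Conversely, let $B\subset\mathscr C^i$ be nonempty with $\sigma(B)\subset B$. Since $\mathscr C^i$ is closed, the closure of $B$ is a countable compact invariant subset of $\mathscr C^i$. It carries a $\sigma$-invariant probability measure. This measure has an atom, whose orbit is periodic. So 2 implies 1. By Theorem 1(ii), 2 also implies 3.

Suppose that $\mathscr C^i$ contains a periodic orbit $O$, of period $p$. The points of $O$ are distinguished by their first $p$ letters. Consider a finite context $c$ whose longest common prefix with some $z\in O$ has length $d(c)\ge p$. Let $\alpha$ be the letter with $\alpha z\in O$, and set $q_c(\alpha)=1-2^{-d(c)}$. Complete $q$ in any non-null way.

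Let $x\notin\mathscr C^i$ agree with $z\in O$ on its first $d\ge p$ letters. The prefixes of $z$ are internal, so $d(\operatorname{pref}(x))\ge d$. With probability at least $1-2^{-d}$, the next state therefore agrees with a point of $O$ on $d+1$ letters.

Assume that $\pi\in\Pi$. The stationary chain almost surely avoids $\mathscr C^i$. So, for every $n$, the set of words agreeing with a point of $O$ on $p+n$ letters has $\pi$-measure at least
$$\pi(z_1\cdots z_p\mathscr R)\prod_{d\ge p}(1-2^{-d})>0.$$
Letting $n\to\infty$ gives $\pi(O)>0$, contrary to Theorem A. Thus 3 implies 2.

Under 2, the set $\Pi$ is closed by Lemma 1. Let $\pi\in\Pi$, and let $\nu=f\pi$ be a $\sigma$-invariant probability measure with $f$ bounded. Invariance gives
$$\int f\cdot(f\circ\sigma)\,d\pi=\int f^2\,d\pi=\int(f\circ\sigma)^2\,d\pi,$$
so $f=f\circ\sigma$ almost everywhere. Then $\nu(\alpha B)=\int_Bf(x)q_{\operatorname{pref}(x)}(\alpha)\,\pi(dx)$, that is, $\nu\in\Pi$. Hence $\Pi$ is a closed face of the Choquet simplex of $\sigma$-invariant probability measures, and is itself a Choquet simplex. $\square$

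**Corollary 3** (Conjecture 2 of [1]). *If a non-null tree is totally non-stable and stabilizable, its stabilized tree satisfies the equivalent conditions of [1, Theorem 2].*

*Proof.* The two probabilised trees define the same VLMC [1, Proposition 4]. One of those equivalent conditions is the existence of a stationary probability measure, which Theorem 2 above provides. $\square$

### 4.2 Every simplex occurs

For the rest of this section, $\mathscr A=\{0,1\}$ and $0<\varepsilon<1/2$. Write $H(t)=-t\log t-(1-t)\log(1-t)$.

**Theorem 3.** *Let $\Delta$ be a nonempty metrizable Choquet simplex. There is a probabilised context tree such that:*

1. *$\mathscr C^i=\{10^\infty\}$, so that the tree is totally non-stable;*
2. *$q_c(1)\in\{\varepsilon,1-\varepsilon\}$ for every context $c$;*
3. *$\gamma(\mathscr T)\le H(\varepsilon)$;*
4. *$\Pi$ is affinely homeomorphic to $\Delta$.*

If $\Delta$ is not a point, Theorem 1(iii) forces $\gamma(\mathscr T)=H(\varepsilon)=H(q_c)$ for all $c$. So the single strict inequality in (U3) cannot be dropped. Letting $\varepsilon\to0$ shows that the condition $\gamma(\mathscr T)=0$ in Corollary 2 cannot be replaced by any positive bound.

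By a theorem of Lazar and Lindenstrauss [8], every metrizable Choquet simplex is affinely homeomorphic to the inverse limit of a sequence of finite-dimensional simplices under affine maps. We may therefore assume that
$$\Delta=\{(p_k)_{k\ge1}:\ p_k\text{ is a probability vector on }E_k,\ p_k=p_{k+1}M_k\},$$
where the $E_k$ are finite sets and $M_k$ is a stochastic matrix indexed by $E_{k+1}\times E_k$.

The chain will carry a slowly varying message $Y_k\in E_k$ at each level $k$. The message is written, with noise, after certain rare marker words, and a decoder $D_k$ recovers it from a long window. The message $Y_k$ is itself produced from $D_{k+1}$ according to $M_k$.

Passing information down a hierarchy of scales by majority votes is the idea of Bramson and Kalikow [6], developed in [7]. Trees that open a long window after a rare pattern appear in Gallo [4]. For minimal subshifts, the realisation of all Choquet simplices is due to Downarowicz [9].

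### 4.3 Rules, messages and decoders

A *rule* is a Borel map $F:\mathscr R\to\{0,1\}$ vanishing on $0\mathscr R$. It defines the chain
$$X_{n+1}=F(U_n)+\xi_{n+1}\bmod2,\qquad U_{n+1}=X_{n+1}U_n,$$
where the $\xi_n$ are independent Bernoulli variables of parameter $\varepsilon$. Let $\Pi(F)$ be its set of stationary probability measures, and let $\mathscr M$ be the union of all the $\Pi(F)$. Stationary chains are indexed by $\mathbb Z$, so that $U_{-n}=\sigma^nU_0$.

A function on $\mathscr R$ is *local* if it depends on finitely many letters. For a finite-valued function $Y$, let $\mu_Y$ be its law under $\mu$, and put
$$J_\mu(Y)=\mu(Y\ne Y\circ\sigma).$$

A *marker* is a word $m=10^j1$ with $j\ge1$. Put $\omega(m)=\varepsilon(1-\varepsilon)^{j-1}$, so that $\sum_m\omega(m)=1$. Rules vanish on $0\mathscr R$. When the chain writes $m$, only the first two letters written have probabilities depending on the rule and on the past. Thus, for every rule, every $x$, every $\mu\in\mathscr M$ and every Borel set $B$,
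$$\varepsilon^2\omega(m)\le\mathbf P_x(U_{|m|}\in m\mathscr R)\le\omega(m),\qquad\mu(mB)\le\omega(m)\mu(B).\tag{5}$$
Successive visits to $10^j\mathscr R$ are more than $j$ steps apart. In particular $\mu(10^j\mathscr R)\le1/j$ for $\mu\in\mathscr M$.

**Lemma 3** (producing a message). *Let $M$ be a stochastic matrix indexed by a finite set $E'\times E$, and let $\zeta>0$. There is $\delta=\delta(M,\zeta)>0$ with the following property. For every local $D:\mathscr R\to E'$, there is a local $Y:\mathscr R\to E$ such that, for all $\mu\in\mathscr M$:*

*(a) $J_\mu(Y)\le\zeta$;*

*(b) if $J_\mu(D)\le\delta$, then $\|\mu_Y-\mu_DM\|\le\zeta$.*

*Proof.* Choose an integer $N\ge2/\zeta$ and a map $\phi:E'\times\{0,\dots,N-1\}\to E$ such that, for each $e'$, the image of the uniform law under $\phi(e',\cdot)$ is within $\zeta/2$ of $M(e',\cdot)$. Put $\delta=\zeta/(12N^2)$.

We first build a clock, as for a Rokhlin tower. For integers $s,s'\ge1$, let
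$$\tau(x)=\min\bigl(s',\ \inf\{i\ge0:\sigma^ix\in1^s\mathscr R\}\bigr).$$
Then $\tau(x)=\tau(\sigma x)+1$ unless $x\in1^s\mathscr R$ or $\tau(\sigma x)=s'$. For every $\mu\in\mathscr M$, these exceptions have probability at most $(1-\varepsilon)^s+(1-\varepsilon^s)^{\lfloor s'/s\rfloor}$. Choose $s$, then $s'$, to make this at most $\delta$. Let $C(x)\in\{0,\dots,N^2-1\}$ be the residue of $\tau(x)$ modulo $N^2$, and define the local function
$$Y(x)=\phi\bigl(D(\sigma^{C(x)}x),\lfloor C(x)/N\rfloor\bigr).$$

With probability at least $1-N^2\delta$, we have $C(\sigma^ix)\equiv C(x)-i$ for $0\le i\le N^2$. On this event, for $0\le i<N^2$, the equality $Y(\sigma^ix)=Y(\sigma^{i+1}x)$ holds unless $N$ divides $C(\sigma^ix)$. That happens for exactly $N$ values of $i$. Averaging over $i$ and using $\sigma$-invariance gives $J_\mu(Y)\le1/N+N^2\delta\le\zeta$.

Suppose that $J_\mu(D)\le\delta$. With probability at least $1-3N^2\delta$, the previous event holds and $D(\sigma^ix)=D(x)$ for $0\le i\le2N^2$. The empirical law of $(Y(\sigma^ix))_{0\le i<N^2}$ is then within $\zeta/2$ of $M(D(x),\cdot)$. Taking expectations gives $\|\mu_Y-\mu_DM\|\le\zeta/2+6N^2\delta=\zeta$. $\square$

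Let $(m_e)_{e\in E}$ be finitely many distinct markers. A rule $F$ *transmits* $Y:\mathscr R\to E$ *on* a set $G\subset\mathscr R$ if
$$F(m_ex)=\mathbf 1\{Y(x)=e\}\qquad\text{for all }x\in G,\ e\in E.$$

**Lemma 4** (decoding a message). *Given these markers and $\eta>0$, there are a local $D:\mathscr R\to E$ and $\eta'>0$ with the following property. If $F$ transmits $Y$ on $G$, and if $\mu\in\Pi(F)$ satisfies*
$$\mu(\mathscr R\setminus G)\le\frac{\varepsilon^2\eta}{24\,\#E},\qquad J_\mu(Y)\le\eta',$$
*then $\mu(D\ne Y)\le\eta$.*

*Proof.* Let $L$ be a large integer. All sums and counts below are over $-L\le n\le-1$. Put
$$S_e=\sum_n\mathbf 1\{U_n\in m_e\mathscr R\}(2X_{n+1}-1).$$
This is a local function of $U_0$. Let $D(U_0)$ be the first $e$, in some fixed order, that maximises $S_e$.

Let $V_e$ count the visits to $m_e\mathscr R$, and let $B_e$ count those to $m_e(\mathscr R\setminus G)$. Put $t_e=\varepsilon^2\omega(m_e)L/8$. We have
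$$S_e=(1-2\varepsilon)\sum_n\mathbf 1\{U_n\in m_e\mathscr R\}(2F(U_n)-1)+W_e,$$
where $W_e$ is a sum of martingale differences and $\mathbf EW_e^2\le L$. By (5), we also have $V_e\ge8t_e+W'_e$, where
$$W'_e=\sum_n\bigl(\mathbf 1\{U_n\in m_e\mathscr R\}-\mathbf P(U_n\in m_e\mathscr R\mid U_{n-|m_e|})\bigr).$$
Terms of this sum at distance at least $|m_e|$ are orthogonal, so $\mathbf E(W'_e)^2\le2|m_e|L$.

Each of the following three events has probability at least $1-\eta/3$.

- For all $e$, $V_e\ge4t_e$ and $|W_e|<(1-2\varepsilon)t_e$. This follows from Chebyshev's inequality, for an $L$ depending only on $\varepsilon$, $\eta$ and the markers.
- For all $e$, $B_e\le t_e$. This follows from Markov's inequality, since $\mathbf EB_e\le L\omega(m_e)\mu(\mathscr R\setminus G)$ by (5).
- $Y(U_n)=Y(U_0)$ for $-L'\le n\le0$, where $L'=L+\max_e|m_e|$. For this, take $\eta'=\eta/(3L')$.

On their intersection,
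$$\pm S_e\ge(1-2\varepsilon)(V_e-2B_e)-|W_e|>0,$$
with the sign $+$ for $e=Y(U_0)$ and the sign $-$ for every other $e$. Hence $D(U_0)=Y(U_0)$. $\square$

The bound required of $\mu(\mathscr R\setminus G)$ does not depend on the markers. We may therefore choose $G$ before them.

### 4.4 Construction of the tree

We construct markers $m_{k,e}$ of *level* $k$, for $k\ge1$ and $e\in E_k$, and a rule $F$ vanishing outside their cylinders. We write $F_k$ for the rule that equals $F$ on the cylinders of markers of level less than $k$, and vanishes elsewhere. Each $F_k$ will be local.

Start with $F_0=F_1=0$, $n_0=1$, $\eta_1=1/2$, and a positive integer $j_0$ such that $\varepsilon+2/j_0<1/2$. Step $k\ge1$ begins with $j_{k-1}$, $n_{k-1}$, $\eta_k$ and $F_{k-1}$ known. It has five parts.

**(a) Good pasts.** Call a rule *$k$-admissible* if it equals $F_{k-1}$ outside $10^{j_{k-1}}\mathscr R$. Let $\mathscr M_k$ be the set of stationary measures of such rules. Choose a rational $\rho_k$ with $\varepsilon+1/j_{k-1}<\rho_k<\varepsilon+2/j_{k-1}$, and put
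$$A_{k,n}(x)=\#\{1\le i\le n:x_i\ne F_{k-1}(\sigma^ix)\},\qquad\psi_k(x)=\sup_{n\ge0}\bigl(A_{k,n}(x)-\rho_kn\bigr).$$
For a $k$-admissible chain running from time $t-n$ to time $t$, the spacing of the visits to $10^{j_{k-1}}\mathscr R$ gives
$$A_{k,n}(U_t)\le1+n/j_{k-1}+\xi_{t-n+1}+\dots+\xi_t.\tag{6}$$
By the strong law of large numbers, as $t\to\infty$,
$$\sup_{\mu\in\mathscr M_k}\mu(\psi_k>t)\to0,\qquad\sup_{\mu\in\mathscr M_k}\mu(\exists n>t:\ A_{k,n}>\rho_kn)\to0.\tag{7}$$
Choose $t_k\ge0$ such that $G_k=\{\psi_k\le t_k\}$ satisfies $\mu(\mathscr R\setminus G_k)\le\varepsilon^2\eta_k/(24\,\#E_k)$ for all $\mu\in\mathscr M_k$.

Suppose that $F_{k-1}$ depends on the first $r_k$ letters. A prefix $x_1\cdots x_n$ is determined by the next $r_k$ letters and by the set of indices counted in $A_{k,n}(x)$. The number of prefixes of length $n$ of elements of $G_k$ is therefore at most
$$2^{r_k}\sum_{i\le\rho_kn+t_k}\binom ni\le K_ke^{nH(\rho_k)},\qquad K_k=2^{r_k}\Bigl(\frac{1-\rho_k}{\rho_k}\Bigr)^{t_k}.\tag{8}$$
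The inequality follows from $\sum_i\binom ni\rho_k^i(1-\rho_k)^{n-i}=1$ and $\rho_k<1/2$.

**(b) Markers and decoder.** Choose $j_k$ larger than $j_{k-1}$ and than the length of every earlier marker, with
$$j_k\ge kn_{k-1},\qquad\#E_k\,K_k\le e^{j_kH(\rho_k)}.\tag{9}$$
The markers $m_{k,e}$ are the words $10^j1$ with $j_k\le j<j_k+\#E_k$. Lemma 4, applied to them and to $\eta_k$, gives $D_k$ and $\eta'_k$.

**(c) The rule at level $k-1$.** This part is skipped when $k=1$. Apply Lemma 3 to $M_{k-1}$, to the number $\zeta_{k-1}$ chosen at the end of the previous step, and to $D_k$. It gives a local function $Y_{k-1}$.

For an integer $R_{k-1}\ge1$, let $G'_{k-1}\supset G_{k-1}$ be the set of words that agree with some element of $G_{k-1}$ on their first $R_{k-1}$ letters. If $x\in G'_{k-1}\setminus G_{k-1}$, then $A_{k-1,n}(x)>\rho_{k-1}n$ for some $n>R_{k-1}-r_{k-1}$. By (7), we can take $R_{k-1}$ so large that $Y_{k-1}$ depends only on the first $R_{k-1}$ letters and
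$$\mu(G'_{k-1}\setminus G_{k-1})\le\zeta_{k-1}\qquad\text{for all }\mu\in\mathscr M_{k-1}.\tag{10}$$
Set
$$F(m_{k-1,e}\,x)=\mathbf 1\{Y_{k-1}(x)=e,\ x\in G'_{k-1}\}.$$
The local rule $F_k$ is now known.

**(d) A mixing time.** For $e\in E_k$, let $P_{k,e}$ be the kernel of the $k$-admissible rule $F_{k,e}=F_k+\mathbf 1_{m_{k,e}G_k}$. We claim that there are numbers $u_{k,e}(w)\in[0,1]$ and an integer $n_k\ge\max_e|m_{k,e}|$ such that
$$\int\max_e\bigl|P_{k,e}^{n_k}(x,w\mathscr R)-u_{k,e}(w)\bigr|\,\mu(dx)\le\frac1k\qquad(|w|\le k,\ \mu\in\mathscr M_k).\tag{11}$$

The function $\psi_k$ obeys Lindley's queueing recursion
$$\psi_k(\alpha x)=\max\bigl(0,\ \psi_k(x)+\mathbf 1\{\alpha\ne F_{k-1}(x)\}-\rho_k\bigr).$$
Fix $e$ and put $l=|m_{k,e}|$. Take $r\ge\max(k,l+r_k)$ such that $F_k$ depends on the first $r$ letters. On $\{\psi_k<\infty\}$, define
$$\Xi(x)=\bigl(x_1\cdots x_r,\ \psi_k(\sigma^lx)\bigr).$$
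Then $F_{k,e}(x)$ is a function of $\Xi(x)$, and $\Xi(\alpha x)$ is a function of $\alpha$ and $\Xi(x)$. Since $\rho_k$ is rational and $\psi_k\circ\sigma^l\le\psi_k+l$, the map $\Xi$ takes finitely many values on each set $\{\psi_k\le t\}$. So, under $P_{k,e}$, the process $\Xi(U_n)$ is a Markov chain with countably many states.

Writing enough zeros leads from every state to $o=(0^r,0)$, which has a loop. All states outside the closed aperiodic class of $o$ are thus transient. Moreover,
$$\psi_k(U_t)\le\psi_k(U_0)+\max_{0\le n\le t}\bigl(A_{k,n}(U_t)-\rho_kn\bigr).$$
By (6), the laws of $\Xi(U_t)$ are therefore tight from every initial state. It follows that the class of $o$ is positive recurrent and is reached almost surely.

Hence, for $|w|\le k$, the probability $P^n_{k,e}(x,w\mathscr R)$ tends to a limit $u_{k,e}(w)$ independent of $x$, uniformly on each set $\{\psi_k\le t\}$. Together with (7), this proves (11).

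**(e) Tolerances.** Put
$$\zeta_k=\min\Bigl(\eta_k,\ \eta'_k,\ \frac1{kn_k}\Bigr),\qquad\eta_{k+1}=\min\Bigl(2^{-k-1},\ \frac{\delta(M_k,\zeta_k)}3\Bigr).$$
This ends step $k$.

Define the internal words of $\mathscr T$ to be:

- the finite prefixes of $10^\infty$;
- the words $m_{k,e}w$, where $|w|<R_k$ and $w$ is a prefix of an element of $G_k$.

This set is prefix-closed, and its only infinite branch is $10^\infty$. The rule $F$ is constant on the cylinder of each finite context. Indeed, for a context $m_{k,e}w$, either $|w|=R_k$ or $w\mathscr R\cap G'_k=\emptyset$, and $F$ vanishes on the other contexts. So the chain of $F$ is a VLMC on $\mathscr T$ that satisfies assertions 1 and 2 of Theorem 3.

By (8) and (9), level $k$ contributes at most $e^{nH(\rho_k)}$ internal words of length $n$. At most $n$ levels contribute to a given length $n$, and each level contributes to finitely many lengths. Since $\rho_k\to\varepsilon$, we get $\gamma(\mathscr T)\le H(\varepsilon)$. This is assertion 3.

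### 4.5 Identification of the stationary measures

It remains to prove assertion 4 of Theorem 3. The set $\Pi=\Pi(F)$ is compact by Theorem 2, so it suffices to find a continuous affine bijection $\Phi:\Pi\to\Delta$.

1) *Definition of $\Phi$.* Let $\mu\in\Pi$. For every $k$, the rule $F$ is $k$-admissible and transmits $Y_k$ on $G_k$. Lemmas 3(a) and 4 give
$$J_\mu(Y_k)\le\zeta_k,\qquad\mu(D_k\ne Y_k)\le\eta_k.$$
It follows that $J_\mu(D_{k+1})\le3\eta_{k+1}\le\delta(M_k,\zeta_k)$. By Lemma 3(b),
$$\|\mu_{D_k}-\mu_{D_{k+1}}M_k\|\le2\eta_k+\zeta_k\le3\cdot2^{-k}.\tag{12}$$
Stochastic matrices do not increase the norm, so the limit
$$\Phi_k(\mu)=\lim_{N\to\infty}\mu_{D_N}M_{N-1}\cdots M_k$$
exists uniformly in $\mu\in\Pi$. The $D_N$ are local. Hence $\Phi=(\Phi_k)_{k\ge1}$ is a continuous affine map from $\Pi$ to $\Delta$, and
$$\|\Phi_k(\mu)-\mu_{D_k}\|\le6\cdot2^{-k},\qquad\|\Phi_k(\mu)-\mu_{Y_k}\|\le8\cdot2^{-k}.\tag{13}$$

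2) *Injectivity.* Let $(U_n)$ be the stationary chain with law $\mu\in\Pi$, and fix $k$. From $U_0$, run a second chain with the same noise $\xi_1,\xi_2,\dots$ and with the rule $F_{k,e}$, where $e=Y_k(U_0)$. The two chains coincide up to time $n_k$ unless one of the following events occurs.

- Some $U_n$ with $0\le n<n_k$ lies in $10^{j_{k+1}}\mathscr R$. By (9), this has probability at most $n_k/j_{k+1}\le1/k$.
- Some $U_n$ with $0\le n<n_k$ lies in $\bigcup_{e'}m_{k,e'}(G'_k\setminus G_k)$. By (5) and (10), this has probability at most $n_k\zeta_k\le1/k$.
- $Y_k(U_n)$ is not constant for $|n|\le n_k$. This has probability at most $2n_k\zeta_k\le2/k$.

Using (11), we obtain, for $|w|\le k$,
$$\Bigl|\mu(w\mathscr R)-\sum_{e\in E_k}\mu_{Y_k}(e)\,u_{k,e}(w)\Bigr|\le\frac5k.$$
By (13), every finite word $w$ then satisfies
$$\mu(w\mathscr R)=\lim_{k\to\infty}\sum_{e\in E_k}\Phi_k(\mu)(e)\,u_{k,e}(w).$$
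The numbers $u_{k,e}(w)$ do not depend on $\mu$, so $\Phi(\mu)$ determines $\mu$.

3) *Surjectivity.* Let $(p_k)\in\Delta$. For $N\ge1$ and $e\in E_N$, the local rule $F_N+\mathbf 1_{m_{N,e}\mathscr R}$ defines a Markov chain of finite order. Let $\mu^{N,e}$ be its stationary measure.

For $k<N$, this rule is $k$-admissible and transmits $Y_k$ on $G_k$. At level $N$, it transmits the constant $e$ on $\mathscr R$. The argument of 1) therefore gives $\mu^{N,e}(D_N\ne e)\le2^{-N}$, and gives (12) for $\mu^{N,e}$ and all $k<N$. Put $\nu^N=\sum_ep_N(e)\mu^{N,e}$. Summing these estimates,
$$\|\nu^N_{D_k}-p_k\|\le\sum_{i=k}^{N-1}3\cdot2^{-i}+2\cdot2^{-N}\le6\cdot2^{-k}\qquad(k\le N).$$

The rules just used agree with $F$ outside $10^{j_N}\mathscr R$, so $\|\nu^NP-\nu^N\|\le2/j_N$. Let $\nu$ be a limit point of $(\nu^N)$. Since $\mathscr C^i=\{10^\infty\}$ contains no periodic orbit, Lemma 1 gives $\nu\in\Pi$. Moreover $\|\nu_{D_k}-p_k\|\le6\cdot2^{-k}$ for every $k$. The definition of $\Phi$ now gives $\Phi(\nu)=(p_k)$. $\square$

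**Remark 2.** In this tree, $0$ and $11$ are contexts. So Theorem 3 also contradicts the uniqueness assertion of Proposition 1 in the preprint [1]. The argument given there treats the cylinder of a context as an atom of the Markov chain. This fails because later contexts may read past the present one. The existence assertion of that proposition is correct, and follows from Theorem 2.

## 5 Examples

Here the alphabet is binary, $q$ is non-null, and $z\in\mathscr R$ contains every finite word as a factor. None of the following trees is stabilizable, and no uniform lower bound is imposed on $q$.

### 5.1 Finitely many filaments

Let $B\subset\mathscr R$ be a finite set containing $z$, and let $\mathscr I$ consist of the finite prefixes of its elements. Then $\gamma(\mathscr T)=0$ and $\mathscr C^i=B$. There is never more than one stationary probability measure. There is one for every $q$ if and only if $B$ contains no periodic orbit.

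### 5.2 A comb of filaments

Let $\mathscr I$ consist of the finite prefixes of the words $0^kz$, $k\ge0$. There are at most $n+1$ internal words of length $n$, so the criterion of Theorem 1(iii) applies to every $q$. The fixed point $0^\infty$ is an infinite branch. By Theorem 2, some $q$ admit no stationary probability measure.

### 5.3 A tree of exponential growth

Let $\mathscr I$ consist of the prefixes of the words $10^j1w$, where $j\ge1$, $|w|\le2^j$, and $w$ has no factor $11$. The growth rate is the logarithm of the golden ratio. As in Theorem 3, the only infinite branch is $10^\infty$. Here, however, $111$ occurs in no internal word. By Corollary 2, every $q$ gives exactly one stationary probability measure.

## 6 More about uniqueness

Theorem 2 describes exactly the trees for which existence holds for every non-null $q$. We have no such description for uniqueness. Conditions (U1), (U2) and $\gamma(\mathscr T)=0$ are each sufficient, and Theorem 3 shows that no weaker bound on $\gamma(\mathscr T)$ is.

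The proof of Theorem 1 does give necessary conditions for a non-null VLMC to have several stationary measures. The matrix $Q$ has no recurrent state, every stationary measure has entropy at most $\gamma(\mathscr T)$, and from every initial word the chain almost surely reads infinitely many letters of that word. It remains open to characterise combinatorially the trees on which several stationary measures can occur.
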